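\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}{Claim}[theo]

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{exam}[theo]{Example}
\newtheorem{exams}[theo]{Examples}
\newtheorem{question}[theo]{Question}

\newcommand\Set{\mathbf{Set}}
\newcommand\cc{\mathcal{C}}
\newcommand\cx{\mathcal{X}}
\newcommand\N{\mathbb{N}}
\newcommand\tp{\operatorname{tp}^+}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\phi}{\varphi}

\title{Pure injectives in presheaf categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the small categories $\cc$ for which $\Set^\cc$ has enough pure injectives, and those for which pure injectivity in $\Set^\cc$ admits a Baer criterion. Cofibrant generation of the pure monomorphisms implies the Baer criterion, which implies having enough pure injectives. Neither implication can be reversed, even for acts over a finite commutative monoid. This answers a question of Cox, Feigert, Kamsma, Mazari-Armida and Rosick\'y. For commutative monoids our conditions become explicit statements about divisibility, and for finite categories they are decidable. We also show that no set of first-order conditions on $\cc$ characterises having enough pure injectives.
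\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An algebra is pure injective, or equationally compact, if every finitely solvable system of equations over it is solvable \cite{We}. Every module embeds purely in a pure injective module, but the corresponding statement fails in many other varieties. The general theory is due to Taylor \cite{T1, T2} and to Banaschewski and Nelson \cite{BN}. They related the existence of such embeddings to bounds on the size of pure essential extensions, and Taylor related it to definable graphs.

We consider this problem for the category $\Set^\cc$ of presheaves on a small category $\cc$, which includes the case of acts over a monoid. Banaschewski \cite{Ba} showed that there are enough pure injectives over every group, but not over every monoid. Borceux and Rosick\'y \cite{BRo} gave sufficient conditions on $\cc$. The closest earlier work is that of Cox, Feigert, Kamsma, Mazari-Armida and Rosick\'y \cite{CFKMR}. They call $\cc$ \emph{locally linearly preordered} if, of any two arrows with a common domain, one factors through the other. Their main theorem \cite[Theorem 1.2]{CFKMR} says that this is equivalent to cofibrant generation of the pure monomorphisms in $\Set^\cc$. It follows that such $\Set^\cc$ have enough pure injectives, and they ask whether a presheaf category can have enough pure injectives without cofibrant generation \cite[Question 5.5]{CFKMR}.

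Between these two properties lies a third. A \emph{test set} is a set of pure monomorphisms such that any presheaf that is injective with respect to its members is pure injective. We have
\[
\text{cofibrant generation} \Longrightarrow \text{a test set} \Longrightarrow \text{enough pure injectives}.
\]
For a locally linearly preordered monoid $S$, Feigert, Herden and Mazari-Armida \cite{FHM} recently proved a Baer criterion: the pure monomorphisms between acts of size at most $|S| + \aleph_0$ form a test set.

In this paper we characterise the second and the third property for an arbitrary small category $\cc$.

\textbf{Main results.} For a span $Y \xleftarrow{f} X \xrightarrow{g} Z$ in $\cc$, let $I_{f,g}$ be the set of arrows out of $X$ that factor through both $f$ and $g$. The span is \emph{incomparable} if neither of $f$ and $g$ factors through the other. Cofibrant generation forbids incomparable spans. For pure injectives they are harmless, provided that one leg can always be folded away.
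\begin{defi}
\label{foldable}
A \emph{fork} over a span $Y \xleftarrow{f} X \xrightarrow{g} Z$ is a triple $(K, B, c)$, where $B \subseteq K$ are presheaves and $c \in K(X)$ satisfies $I_{f,g} \cdot c \subseteq B$. Its \emph{ends} are $f \cdot c$ and $g \cdot c$. It is \emph{finitary} if $K$ is finitely presentable and $B$ is finitely generated.

We call $\cc$ \emph{foldable} if the following hold for every incomparable span $(f,g)$.
\begin{enumerate}[label=(\alph*)]
\item There is an arrow $m$ such that $I_{f,g}$ consists of the arrows that factor through $m$.
\item For every finitary fork $(K,B,c)$ over $(f,g)$, some endomorphism of $K$ fixes $B$ pointwise and sends one of the ends into $B$.
\end{enumerate}
\end{defi}
\begin{theo}
\label{main}
The following are equivalent for a small category $\cc$.
\begin{enumerate}
\item The category $\Set^\cc$ has enough pure injectives.
\item The pure monomorphisms form the left class of a weak factorisation system on $\Set^\cc$.
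\item The category $\cc$ is foldable.
\end{enumerate}
\end{theo}
For a test set both legs have to fold. We call $\cc$ \emph{strongly foldable} if, for every fork $(K,B,c)$ over an incomparable span and for each of its two ends $a$, some element of $B$ satisfies in $K$ all positive primitive formulas over $B$ that are true of $a$.
\begin{theo}
\label{main-baer}
The following are equivalent for a small category $\cc$.
\begin{enumerate}
\item There is a test set in $\Set^\cc$.
\item The pure monomorphisms between presheaves of size at most $|\cc| + \aleph_0$ form, up to isomorphism, a test set.
\item The category $\cc$ is strongly foldable.
\end{enumerate}
\end{theo}
For commutative monoids we translate both conditions into statements about elements (Theorem \ref{commutative}). The following special case answers the question from \cite{CFKMR}.
\begin{coro}
\label{divisors}
Let $D_n$ be the monoid of divisors of $n \geq 1$ under $\gcd$. Below, $p$ and $q$ range over distinct primes and $k \geq 0$.
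\begin{enumerate}
\item The pure monomorphisms of $D_n$-acts are cofibrantly generated if and only if $n = p^k$.
\item There is a test set for $D_n$-acts if and only if $n = p^k$ or $n = pq$.
\item There are enough pure injective $D_n$-acts if and only if $n = p^k$ or $n = p^k q$.
\end{enumerate}
\end{coro}
In contrast, the three properties coincide for posets and for left or right cancellative monoids (Corollary \ref{cancellative}). For finite categories both of our conditions are decidable (Theorem \ref{decidable}). One might hope for a general criterion as simple as being locally linearly preordered. There is none in first-order logic, because foldability is not preserved by ultraproducts (Theorem \ref{not-first-order}).

\textbf{Overview and proof strategy.} In Section \ref{sec:bad} we show that $\cc$ fails to be foldable exactly when there is a \emph{bad fork}, one in which both ends are kept out of $B$ by positive primitive formulas. Gluing copies of a fork along a bipartite graph then shows that our conditions are necessary. Sufficiency is proved in Section \ref{sec:constructing}. A stable independence relation is not available here, since by \cite{CFKMR} its existence forces $\cc$ to be locally linearly preordered. Instead, we start from a very large pure essential extension and adjoin free elements that keep the relevant elements out of a base. If there are no bad forks, systems of equations then split over that base. Section \ref{sec:classification} assembles the main theorems, and Section \ref{sec:recognising} is about recognising foldable categories.

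\section{Preliminaries}
We fix a small category $\cc$ and write $|\cc|$ for the number of its arrows. Our notation follows \cite{CFKMR}, and \cite{AR} is a general reference.

\subsection{Presheaves and cells}
Presheaves are covariant. We view them as algebras with a sort for each object of $\cc$ and a unary operation $x \mapsto f \cdot x$ for each arrow $f$. Sorts are usually left implicit, and $|K|$ is the total number of elements of $K$. We write $\gen{A}$ for the subpresheaf generated by $A$. A homomorphism is \emph{over} $B$ if it fixes $B$ pointwise. An arrow out of $X$ is an element of the representable presheaf $\cc(X,-)$, and there $I_{f,g} = \gen{f} \cap \gen{g}$.

Let $J \subseteq \cc(X,-)$ be a subpresheaf and let $j: J \to L$ be a homomorphism. The pushout of $J \subseteq \cc(X,-)$ along $j$ is an extension of $L$, generated by $L$ and the image $p$ of the identity of $X$. We say that it is obtained by \emph{attaching a cell $p$ along $j$}. For $h \in J$ we have $h \cdot p = j(h)$. The elements $h \cdot p$ with $h \notin J$ are pairwise distinct and lie outside $L$, and we call them the \emph{new} elements of the cell. When several cells are attached to $L$ at once, their sets of new elements are disjoint. Note that if $\gen{z}$ contains a new element of a cell, then $z$ is itself a new element of that cell.

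\subsection{Positive primitive types}
A \emph{positive primitive formula}, or \emph{pp-formula}, is an existentially quantified finite system of equations. It is \emph{over} $B$ if its parameters lie in $B$. Homomorphisms preserve pp-formulas. By adding variables, we always arrange that each equation has the form $h \cdot x_i = x_j$, or the form $x_i = b$ for a parameter $b$.
\begin{defi}
Let $B \subseteq K$ be presheaves and let $a \in K$. We write $\tp(a/B)$ for the set of pp-formulas $\alpha(x)$ over $B$ that hold of $a$. All formulas here are evaluated in $K$.
\begin{enumerate}[label=(\roman*)]
\item The element $a$ is \emph{repelled} by $B$ if some formula in $\tp(a/B)$ holds of no element of $B$.
\item The element $a$ is \emph{absorbed} by $B$ if some element of $B$ satisfies all of $\tp(a/B)$.
\end{enumerate}
\end{defi}
Thus $\cc$ is strongly foldable when both ends of every fork $(K,B,c)$ over an incomparable span are absorbed by $B$.

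We will twice cut a system of equations into two parts, in the manner of \cite[Lemma 4.4]{CFKMR}, which builds on work of Mustafin \cite{Mu}.
\begin{lemma}
\label{exchange}
Let $H \subseteq K$ be presheaves, let $(c_1, \ldots, c_n)$ solve a finite system $\Sigma$ in $K$, and let $1 \in J \subseteq \{1, \ldots, n\}$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item no equation $x_i = b$ in $\Sigma$ has $i \in J$;
\item if an equation $h \cdot x_i = x_j$ in $\Sigma$ has one index in $J$ and one outside $J$, then $i \in J$ and $c_j \in H$.
\end{enumerate}
If $d \in K$ satisfies $\tp(c_1/H)$, then $\Sigma$ has a solution with $x_1 = d$ and $x_j = c_j$ for all $j \notin J$.
\end{lemma}
\begin{proof}
Take the equations that involve an index from $J$. Substitute $c_j$ for each $x_j$ with $j \notin J$, and quantify the remaining variables other than $x_1$. The result belongs to $\tp(c_1/H)$, so it holds of $d$. Its witnesses, together with $d$ and the $c_j$ for $j \notin J$, solve $\Sigma$.
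\end{proof}

\subsection{Pure injectives and pure essential extensions}
A homomorphism is a \emph{pure monomorphism} if it reflects pp-formulas. A presheaf is \emph{pure injective} if it is injective with respect to all pure monomorphisms. There are \emph{enough pure injectives} if every presheaf has a pure injective pure extension.
\begin{fact}
\label{pure-facts}
The following hold in $\Set^\cc$.
\begin{enumerate}[label=(\roman*)]
\item Split monomorphisms and elementary embeddings are pure. If a composite $kh$ is pure then so is $h$.
\item Pure monomorphisms are closed under pushouts \cite[Proposition 15]{AR-pure} and transfinite compositions \cite[Section 2.D]{AR}.
\item If $E$ is pure injective, then any set of pp-formulas over $E$, in any number of variables, that is finitely satisfiable in $E$ is satisfiable in $E$ \cite{We}.
\item For any set $\cx$ of pure monomorphisms, every presheaf is the first term of a smooth chain whose links are pushouts of members of $\cx$ and whose union is injective with respect to $\cx$. This is the small object argument, see \cite[Proposition 1.3]{B}.
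\end{enumerate}
\end{fact}
Pure essential extensions, and the use of the Erd\H{o}s--Rado theorem to bound them, come from \cite{BN, T1, T2}. We prove the many-sorted version that we need.
\begin{defi}
A pure extension $M \subseteq N$ is \emph{pure essential} if for all distinct $a, b \in N$ of the same sort there is a pp-formula $\phi(x,y)$ over $M$ such that $N \models \phi(a,b)$ and $M \not\models \exists x\, \phi(x,x)$.
\end{defi}
\begin{lemma}
\label{essential}
Let $M \subseteq N$ be pure essential. If $N$ is not pure injective, then it is properly contained in a pure essential extension of $M$. Consequently, a presheaf with no pure injective pure extension has arbitrarily large pure essential extensions.
\end{lemma}
\begin{proof}
As pure monomorphisms are closed under pushouts, there is a pure extension $N \subseteq N_1$ without a retraction. By Zorn's lemma there is a maximal congruence $\theta$ on $N_1$ such that $M \to N' := N_1/\theta$ is pure.

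We check that $M \subseteq N'$ is pure essential. Let $a \neq b$ in $N'$ have the same sort. By maximality, some finite system over $M$ has no solution in $M$, but has a solution in $N'$ modulo the congruence generated by $(a,b)$. Each of its equations $s = t$ either holds in $N'$ or is witnessed there by a chain
\[
s = h_1 \cdot z_1, \quad h_1 \cdot z_1' = h_2 \cdot z_2, \quad \ldots, \quad h_k \cdot z_k' = t,
\]
where $\{z_i, z_i'\} = \{a,b\}$. Replace the equations by these chains, write $x,y$ for $a,b$, and quantify the original variables. The resulting formula $\phi(x,y)$ holds of $(a,b)$, and $\phi(x,x)$ implies that the original system is solvable.

The map $N \to N'$ is injective, because $M \subseteq N$ is pure essential and $M \subseteq N'$ is pure. It is not surjective, since otherwise $N_1$ would retract onto $N$. For the last sentence we iterate, starting from $N = M$ and taking unions at limit stages.
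\end{proof}

\section{Bad forks}
\label{sec:bad}
This section isolates the obstruction to having enough pure injectives.
\begin{defi}
A fork $(K,B,c)$ is \emph{bad} if both of its ends are repelled by $B$.
\end{defi}
A fork over a span that is not incomparable has an end in $B$, so it is never bad. When a fork over $(f,g)$ is under discussion, we write $a = f \cdot c$ and $b = g \cdot c$, and we let $\rho(x,y)$ be the formula
\[
\exists z (f \cdot z = x \wedge g \cdot z = y).
\]
The homomorphism $\cc(X,-) \to K$ given by $h \mapsto h \cdot c$ restricts to homomorphisms $j_f: \gen{f} \to K$ and $j_g: \gen{g} \to K$, which agree on $I_{f,g}$.

The first lemma allows a different base for each end.
\begin{lemma}
\label{two-bases}
Suppose that there are no bad forks. Let $(K,B_1,c)$ and $(K,B_2,c)$ be forks over $(f,g)$. Then every formula in $\tp(a/B_1)$ has a solution in $B_1 \cap \gen{a}$, or every formula in $\tp(b/B_2)$ has a solution in $B_2 \cap \gen{b}$.
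\end{lemma}
\begin{proof}
We may assume that the span is incomparable. Suppose that $\alpha(x)$ and $\beta(y)$ are counterexamples to the two alternatives. Put $H = I_{f,g} \cdot c$ and glue two copies $K_1$ and $K_2$ of $K$ along $H$. We regard $B_1$, $a$, $\alpha$ and $j_f$ as belonging to $K_1$, and $B_2$, $b$, $\beta$ and $j_g$ as belonging to $K_2$. Attach five cells to $K_1 \cup K_2$: a cell $c_0$ along $j_f \cup j_g$, cells $p, p'$ along $j_f$, and cells $q, q'$ along $j_g$. Call the result $N$. Let $\pi: N \to K$ identify both copies with $K$ and send each of the five cells to $c$. Put
\[
B = B_1 \cup B_2 \cup \gen{g \cdot p,\ g \cdot p',\ f \cdot q,\ f \cdot q'}.
\]
The last of these three subpresheaves meets $K_1 \cup K_2$ in $H$, so $B \cap K_i = B_i$. The triple $(N,B,c_0)$ is a fork with ends $a$ and $b$.

The formula $\alpha(x) \wedge \rho(x, g \cdot p) \wedge \rho(x, g \cdot p')$ holds of $a$. Since $g \cdot p$ and $g \cdot p'$ are new, each of its solutions lies in $\gen{p} \cap \gen{p'} = \gen{a}$. A solution in $B$ would therefore be sent by $\pi$ to a solution of $\alpha$ in $B_1 \cap \gen{a}$. So $a$ is repelled by $B$. By symmetry so is $b$, and we have found a bad fork.
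\end{proof}
\begin{coro}
\label{folding-arrow}
Suppose that there are no bad forks. For any span $(f,g)$ with domain $X$, possibly after exchanging $f$ and $g$, there is $u: X \to X$ such that $gu = g$ and $I_{f,g} = \gen{fu}$.
\end{coro}
\begin{proof}
Apply Lemma \ref{two-bases} with $K = \cc(X,-)$, $c = Id_X$, $B_1 = \gen{g}$ and $B_2 = \gen{f}$, to the formulas $\rho(x,g)$ and $\rho(f,y)$. Up to symmetry this gives $u$ with $gu = g$ and $fu \in I_{f,g}$. Any $h \in I_{f,g}$ factors through $g$, so $h = hu$. It also factors through $f$, so $hu \in \gen{fu}$.
\end{proof}
\begin{lemma}
\label{finitary}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $K$ be finitely presentable and let $B \subseteq K$ be finitely generated. An element of $K$ is repelled by $B$ if and only if no endomorphism of $K$ over $B$ sends it into $B$.
\item Suppose that $I_{f,g}$ is finitely generated. For every fork over $(f,g)$ there is a finitary fork over $(f,g)$ in which an end is repelled whenever the corresponding end of the given fork is.
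\item The category $\cc$ is foldable if and only if there are no bad forks.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Endomorphisms over $B$ preserve pp-formulas over $B$, which gives one direction. For the other, take a finite presentation $\Sigma(\bar z)$ of $K$. Let the terms $\bar t$ name generators $\bar b$ of $B$, and let the term $s$ name the given element. The formula $\exists \bar z (\Sigma(\bar z) \wedge \bar t(\bar z) = \bar b \wedge s(\bar z) = x)$ defines the set of its images under endomorphisms over $B$.

(ii) Given $(K,B,c)$, choose $\alpha(x, \bar b)$ and $\beta(y, \bar b)$ witnessing that the respective ends are repelled, using a trivial formula for an end that is not. Let $K_0$ be generated by $z$, $\bar w$ and the quantified variables of $\alpha$ and $\beta$, subject to the equations in $\alpha(f \cdot z, \bar w)$ and $\beta(g \cdot z, \bar w)$. Put $B_0 = \gen{\bar w} \cup I_{f,g} \cdot z$. There is a homomorphism $K_0 \to K$ with $z \mapsto c$ and $\bar w \mapsto \bar b$. It maps $B_0$ into $B$, so $(K_0, B_0, z)$ is as required.

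(iii) If $\cc$ is foldable, there are no bad forks by (i) and (ii). The converse follows from (i) and Corollary \ref{folding-arrow}.
\end{proof}
Next we spread a fork over a bipartite graph. This is a variant of \cite[Construction 3.9]{CFKMR}, which goes back to \cite{Mu}. The difference is that each vertex carries a whole copy of $K$, and with it the formulas over $B$ that hold of the ends.
\begin{constr}
\label{graph}
Let $(K,B,c)$ be a fork, and let $G$ be a bipartite graph whose vertices are divided into left and right ones. For each vertex $w$ take a copy $K_w$ of $K$, and write $a_w, b_w$ for the copies of the ends. Glue all the $K_w$ along $B$. For each edge, joining a left vertex $u$ to a right vertex $v$, attach a cell along the union of $j_f: \gen{f} \to K_u$ and $j_g: \gen{g} \to K_v$. Call the result $K_G$. Then $K_G \models \rho(a_u, b_v)$ for each such edge. There is a homomorphism $\pi: K_G \to K$ over $B$ that identifies each copy with $K$ and sends each cell to $c$.
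\end{constr}
Say that $x \in K_G \setminus B$ is \emph{linked} to a vertex $w$ if some $\gen{z}$ contains both $x$ and an element of $K_w \setminus B$.
\begin{lemma}
\label{linked}
Let $x \in K_G \setminus B$.
\begin{enumerate}[label=(\roman*)]
\item If $x \in K_{w'}$ is linked to $w \neq w'$, then $w$ and $w'$ are adjacent.
\item If $x$ is linked to two distinct vertices on the same side, then $x \in K_w$ for a common neighbour $w$ of these vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\gen{z}$ meets $K_w \setminus B$, then $z \in K_w$ or $z$ is new in the cell of an edge at $w$. So an element linked to $w$ lies in $K_w$, or in $K_{w'}$ for a neighbour $w'$ of $w$, or is new in the cell of an edge at $w$. Both items follow, because the sets $K_w \setminus B$ and the sets of new elements partition $K_G \setminus B$.
\end{proof}
In the next proof we define a graph with an infinite clique and no loop. This kind of obstruction is due to Taylor \cite{T1}.
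\begin{theo}
\label{enough-necessary}
If there is a bad fork, then $\Set^\cc$ does not have enough pure injectives.
\end{theo}
\begin{proof}
Let $\alpha$ and $\beta$ witness that the ends of $(K,B,c)$ are repelled. In particular $a,b \notin B$. Let $G$ have vertices $w_{k,i}$, $p_k$ and $q_k$, for $k < 4$ and $i < \omega$. The vertex $w_{k,i}$ is on the left exactly when $k$ is even, and $p_k$ and $q_k$ are on the side opposite to $w_{k,i}$. The edges join:
\begin{itemize}
\item $w_{k,i}$ to $p_k$ and to $q_k$;
\item $w_{k,i}$ to $w_{k+1,i}$, for $k < 3$;
\item $w_{0,i}$ to $w_{3,j}$, for $i \neq j$.
\end{itemize}
We work in $K_G$. Let $\theta_k(x)$ be the formula
\begin{align*}
&\alpha(x) \wedge \rho(x, b_{p_k}) \wedge \rho(x, b_{q_k}) && \text{if $k$ is even}, \\
&\beta(x) \wedge \rho(a_{p_k}, x) \wedge \rho(a_{q_k}, x) && \text{if $k$ is odd}.
\end{align*}
Applying $\pi$ shows that $\theta_k$ has no solution in $B$. By Lemma \ref{linked}(ii), each of its solutions lies in $K_{w_{k,i}} \setminus B$ for some $i$. For quadruples $\bar x$ and $\bar y$, let $\phi(\bar x, \bar y)$ be
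\[
\bigwedge_{k < 4} \theta_k(x_k) \wedge \rho(x_0,x_1) \wedge \rho(x_2,x_1) \wedge \rho(x_2,x_3) \wedge \rho(x_0,y_3).
\]
The tuples $\bar t_i = (a_{w_{0,i}}, b_{w_{1,i}}, a_{w_{2,i}}, b_{w_{3,i}})$ satisfy $\phi(\bar t_i, \bar t_j)$ whenever $i \neq j$. On the other hand, $\phi(\bar x, \bar x)$ has no solution. Indeed, if $x_k \in K_{w_{k,i_k}} \setminus B$ were one, Lemma \ref{linked}(i) would give $i_0 = i_1 = i_2 = i_3$ and $i_0 \neq i_3$.

Suppose that $E$ is a pure injective pure extension of $K_G$, and let $\lambda > |E|$. The set $\{\phi(\bar x_\xi, \bar x_\eta) : \xi < \eta < \lambda\}$ is finitely satisfiable in $E$, and hence satisfiable. Two tuples in a solution must coincide, so $\phi(\bar x, \bar x)$ has a solution in $E$. By purity it has one in $K_G$, a contradiction.
\end{proof}
\begin{theo}
\label{baer-necessary}
If there is a test set in $\Set^\cc$, then $\cc$ is strongly foldable.
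\end{theo}
\begin{proof}
Let $\cx$ be a test set, and let $\kappa$ be an infinite bound for the sizes of the presheaves that occur in it. Suppose that $(K,B,c)$ is a fork over an incomparable span with an end, say $a$, that is not absorbed. Then $a \notin B$. We may assume that $b \notin B$ as well. To arrange this, attach a cell along $j_f$ and use it in place of $c$. The enlarged presheaf retracts onto $K$, so $a$ is still not absorbed.

Let the right vertices of $G$ be the ordinals $\eta < \kappa^+$ and let its left vertices be the finite sets $F \subseteq \kappa^+$, with $F$ adjacent to its members. Apply Fact \ref{pure-facts}(iv) to get a smooth chain $(L_\gamma)$ with $L_0 = K_G$, whose union $L$ is pure injective. The set
\[
\Gamma(x) = \tp(a/B) \cup \{\rho(x, b_\eta) : \eta < \kappa^+\}
\]
is finitely satisfiable, using the elements $a_F$. So some $d \in L$ satisfies it. Let $\gamma$ be least with $d \in L_\gamma$. As $L_\gamma$ is pure in $L$, the element $d$ satisfies $\Gamma$ in $L_\gamma$.

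Suppose that $\gamma = 0$. Then $\pi(d)$ satisfies $\tp(a/B)$, so $d \notin B$. Also, $d$ is linked to every $\eta$. By Lemma \ref{linked} some $F$ is adjacent to every $\eta$, which is false.

So $\gamma = \delta + 1$. Choose $z_\eta \in L_\gamma$ with $f \cdot z_\eta = d$ and $g \cdot z_\eta = b_\eta$. These are $\kappa^+$ distinct elements. None of them lies in $L_\delta$, because $d \notin L_\delta$. This contradicts $|L_\gamma \setminus L_\delta| \leq \kappa$.
\end{proof}

\section{Constructing pure injectives}
\label{sec:constructing}
We now prove the converses of Theorems \ref{enough-necessary} and \ref{baer-necessary}.
\begin{theo}
\label{enough-sufficient}
If there are no bad forks, then $\Set^\cc$ has enough pure injectives.
\end{theo}
\begin{proof}
Suppose that $M$ has no pure injective pure extension, and put $\mu = 2^{|M| + |\cc| + \aleph_0}$. By Lemma \ref{essential} there is a pure essential extension $M \subseteq N$ with a sort of size greater than $\beth_2(\mu)$. There are at most $\mu$ complete first-order types of triples over $M$. So the Erd\H{o}s--Rado theorem $\beth_2(\mu)^+ \to (\mu^+)^3_\mu$ \cite{ER} gives distinct elements $(a_i)_{i < \omega}$ of that sort, all of whose increasing triples have the same first-order type over $M$ in $N$. The same then holds for increasing pairs. Put
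\[
H = M \cup \gen{a_0, a_3}, \qquad V_1 = \gen{a_1}, \qquad V_2 = \gen{a_2}.
\]
Then $a_1$ and $a_2$ have the same first-order type over $H$, so neither lies in $H$. If $h \cdot a_1 = k \cdot a_2$ then $h \cdot a_1 = k \cdot a_3$, and so $V_1 \cap V_2 \subseteq H$.

Let $h$ be such that $h \cdot a_1 \notin H$, or equivalently $h \cdot a_2 \notin H$. Then $h \cdot a_1 \neq h \cdot a_2$. So there is a pp-formula $\phi_h(x,y)$ over $M$ with
\[
N \models \phi_h(h \cdot a_i, h \cdot a_j) \text{ for all } i < j, \qquad N \not\models \exists x\, \phi_h(x,x).
\]
For $d, a \in N$, say that $d$ \emph{$h$-dominates} $a$ if
\[
N \models \forall y \big( (\phi_h(a,y) \to \phi_h(d,y)) \wedge (\phi_h(y,a) \to \phi_h(y,d)) \big).
\]
No $d \in H$ can $h$-dominate $h \cdot a_1$ or $h \cdot a_2$. Such a $d$ would $h$-dominate both, as $a_1$ and $a_2$ have the same type over $H$. From $\phi_h(h \cdot a_1, h \cdot a_2)$ we would then get first $\phi_h(d, h \cdot a_2)$ and then $\phi_h(d,d)$.

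Domination is not given by a pp-formula. The following claim captures it by one, at the cost of new parameters.
\begin{claim}
\label{leaves}
There are an extension $N \subseteq N'$, a retraction $r: N' \to N$ and a subpresheaf $L$ with $H \subseteq L \subseteq N'$ and $r(L) = H$, such that every element of $(V_1 \cup V_2) \setminus H$ is repelled by $L$ in $N'$.
\end{claim}
\begin{proof}
For each $a \in (V_1 \cup V_2) \setminus H$, fix an expression $a = h \cdot a_i$ with $i \in \{1,2\}$. Introduce four new variables $y_1, \ldots, y_4$ for it, with the respective requirements
\[
\phi_h(a,y_1), \qquad \phi_h(a,y_2), \qquad \phi_h(y_3,a), \qquad \phi_h(y_4,a).
\]
For each such variable $y$, let $N_y$ be presented over $N$ by $y$ and fresh witnesses, subject to the equations in the requirement for $y$. Retractions $N_y \to N$ correspond to solutions of these equations in $N$. There is such a solution with $y = h \cdot a_3$ in the first two cases, and with $y = h \cdot a_0$ in the last two. In particular, $N$ embeds in $N_y$. Glue all the $N_y$ along $N$ to obtain $N'$, and let $r$ be the union of the retractions just described. Let $L$ be generated by $H$ and all the elements $y$. Then $r(L) = H$.

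Fix $a$, with its $h$ and $y_1, \ldots, y_4$. The formula
\[
\phi_h(x,y_1) \wedge \phi_h(x,y_2) \wedge \phi_h(y_3,x) \wedge \phi_h(y_4,x)
\]
belongs to $\tp(a/L)$. Let $d \in N'$ satisfy it. We show that $r(d)$ $h$-dominates $a$. Choose $y \in \{y_1, y_2\}$ with $d \notin N_y \setminus N$. Given $e \in N$ with $\phi_h(a,e)$, there is a retraction $r': N' \to N$ that sends $y$ to $e$ and agrees with $r$ outside $N_y \setminus N$. Applying $r'$ to $\phi_h(d,y)$ gives $\phi_h(r(d),e)$. The other implication follows in the same way from $y_3$ and $y_4$. Hence $r(d) \notin H$, and so $d \notin L$.
\end{proof}
Note that $L \cap N = H$. Let $\phi$ be $\phi_h$ for $h$ the identity, and write $\phi(x_1,x_2)$ as $\exists x_3 \ldots x_n\, \Sigma$ for a system $\Sigma$ over $M$. Put $P = L \cup V_1 \cup V_2$. Among the solutions $(c_1, \ldots, c_n)$ of $\Sigma$ in $N'$ with $c_1 = a_1$ and $c_2 = a_2$, choose one with as many entries in $P$ as possible.
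\begin{claim}
\label{entries}
Every entry $c_j \notin L$ is repelled by $L$ or by $P$.
\end{claim}
\begin{proof}
If $c_j \in P$, use Claim \ref{leaves}. Otherwise, consider the pp-formula over $P$ saying that $x$ is the $j$th entry of a solution of $\Sigma$ that has $x_i = c_i$ whenever $c_i \in P$. It holds of $c_j$, and by maximality it holds of no element of $P$.
\end{proof}
Define
\[
J = \{ i : \gen{c_i} \cap V_1 \not\subseteq L \}.
\]
Then $1 \in J$ and $2 \notin J$. As $M \subseteq L$, no equation of $\Sigma$ equates a variable with index in $J$ to a parameter.

Consider an equation $g \cdot x_i = x_j$ in $\Sigma$. Clearly $j \in J$ implies $i \in J$. Suppose that $i \in J$ and $j \notin J$. Choose $f$ with $f \cdot c_i \in V_1 \setminus L$. Then
\[
I_{f,g} \cdot c_i \subseteq V_1 \cap \gen{c_j} \subseteq L,
\]
so $(N', L, c_i)$ and $(N', P, c_i)$ are forks over $(f,g)$. The end $f \cdot c_i$ is repelled by $L$. By Lemma \ref{two-bases} the other end $c_j$ is repelled by neither $L$ nor $P$. So $c_j \in L$ by Claim \ref{entries}, and $r(c_j) \in H$.

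Lemma \ref{exchange} therefore applies to the solution $(r(c_1), \ldots, r(c_n))$ in $N$. Since $a_2$ satisfies $\tp(a_1/H)$, we get a solution of $\Sigma$ with $x_1 = x_2 = a_2$. So $N \models \phi(a_2,a_2)$, contradicting the choice of $\phi$.
\end{proof}
\begin{theo}
\label{baer-sufficient}
Suppose that $\cc$ is strongly foldable, and let $\kappa = |\cc| + \aleph_0$. If $M$ is injective with respect to all pure monomorphisms between presheaves of size at most $\kappa$, then $M$ is pure injective.
\end{theo}
\begin{proof}
Otherwise Lemma \ref{essential} gives a pure essential extension $M \subsetneq N$. No $a \in N \setminus M$ is absorbed by $M$. Indeed, for each $d \in M$ of the same sort there is a formula $\phi(x,d) \in \tp(a/M)$ such that $\phi(d,d)$ fails.

We claim that for all $c \in N$ and all arrows $f$,
\begin{equation}
\label{boundary}
f \cdot c \notin M \quad \Longrightarrow \quad \gen{c} \cap M = \gen{f \cdot c} \cap M.
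\end{equation}
Let $g \cdot c \in M$. Then $(N,M,c)$ is a fork over $(f,g)$ whose end $f \cdot c$ is not absorbed, so the span is not incomparable. As $f \cdot c \notin M$ we have $f \notin \gen{g}$. Hence $g \in \gen{f}$, which proves the claim.

Fix $a \in N \setminus M$ and put $H = \gen{a} \cap M$. By the L\"owenheim--Skolem theorem there are pure subpresheaves $M_0 \subseteq M$ and $N_0 \subseteq N$ of size at most $\kappa$, with $H \subseteq M_0$ and $M_0 \cup \{a\} \subseteq N_0$. The inclusion $M_0 \subseteq N_0$ is pure, so there is a homomorphism $N_0 \to M$ over $M_0$. The image $d$ of $a$ satisfies $\tp(a/H)$.

Let $(c_1, \ldots, c_n)$ be a solution in $N$ of a finite system over $M$, with $c_1 = a$. By \eqref{boundary}, the set
\[
J = \{ i : c_i \notin M \text{ and } \gen{c_i} \cap M = H \}
\]
satisfies the hypotheses of Lemma \ref{exchange}. So the system has a solution with $x_1 = d$. Thus $d$ satisfies $\tp(a/M)$, and $a$ is absorbed by $M$, a contradiction.
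\end{proof}

\section{Classification for pure injectives}
\label{sec:classification}
The main theorems now follow quickly.
\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{enough-necessary} and \ref{enough-sufficient}, (1) holds if and only if there are no bad forks. This is equivalent to (3) by Lemma \ref{finitary}(iii).

The equivalence of (1) and (2) is a general observation from \cite{AHRT}, whose proof we recall. Given (2), factor the arrows $K \to 1$. Given (1) and $h: K \to L$, choose a pure monomorphism $e: K \to E$ with $E$ pure injective. Then $h$ factors as the pure monomorphism $(e,h): K \to E \times L$ followed by the projection to $L$, and this projection has the right lifting property against pure monomorphisms. If $h$ has the left lifting property against the projection, then $(e,h)$ factors through $h$, so $h$ is pure.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main-baer}]
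The implication (1) $\Rightarrow$ (3) is Theorem \ref{baer-necessary}, (3) $\Rightarrow$ (2) is Theorem \ref{baer-sufficient}, and (2) $\Rightarrow$ (1) is immediate.
\end{proof}
For many categories, having enough pure injectives can be added to the equivalent conditions of \cite[Theorem 1.2]{CFKMR}.
\begin{coro}
\label{cancellative}
Suppose that all endomorphisms in $\cc$ are epimorphisms, or that all are monomorphisms. Then $\Set^\cc$ has enough pure injectives if and only if $\cc$ is locally linearly preordered.
\end{coro}
\begin{proof}
A locally linearly preordered category is vacuously foldable. Conversely, suppose that there are enough pure injectives. Given a span $(f,g)$, take $u$ as in Corollary \ref{folding-arrow}. As $fu$ factors through $g$, we have $fuu = fu$. As it factors through $f$, we have $fu = hf$ for an endomorphism $h$, and then $hhf = hfu = fuu = hf$. Cancelling $u$ on the right or $h$ on the left gives $f = fu \in \gen{g}$.
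\end{proof}
\begin{exams}
In the following cases cofibrant generation was shown to fail in \cite[Section 5]{CFKMR}. In fact there are not even enough pure injectives.
\begin{enumerate}
\item Presheaves on a poset in which some principal upper set is not a chain. This follows from Corollary \ref{cancellative}.
\item Acts over $(\N; 1, \times)$. For the span $(2,3)$, Corollary \ref{folding-arrow} would force $u = 1$, and neither $2$ nor $3$ lies in $I_{2,3}$.
\item Simplicial sets. The two vertices of the $1$-simplex give a span with $I_{f,g} = \emptyset$, which violates Definition \ref{foldable}(a).
\end{enumerate}
\end{exams}

\section{Recognising foldable categories}
\label{sec:recognising}

\subsection{Commutative monoids}
For a commutative monoid we can remove all reference to presheaves from our conditions. We say that $u$ \emph{fixes} a set $F$ if $ur = r$ for all $r \in F$.
\begin{defi}
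Let $S$ be a commutative monoid and let $f,g \in S$. We say that $f$ \emph{folds onto} $g$ if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item For every finite $F \subseteq S$ containing $g$, there is $u$ fixing $F$ with $uf \in SF$.
\item Whenever $x \in Sf \setminus Sg$, $x \in Ss \cap St$ and $s \notin St$, there is $k$ with $kx = x$ and $kt \in Ss$.
\end{enumerate}
It folds onto $g$ \emph{uniformly} if the following holds as well.
\begin{enumerate}[label=(F\arabic*), start=3]
\item For every $F \subseteq S$ containing $g$ there is $d \in SF$ such that each finite subset of $F$ is fixed by some $u$ with $uf = d$.
\end{enumerate}
\end{defi}
If $S$ is finite then (F3) is equivalent to (F1).
\begin{theo}
\label{commutative}
Let $S$ be a commutative monoid.
\begin{enumerate}[label=(\roman*)]
\item There are enough pure injective $S$-acts if and only if, of any two incomparable elements of $S$, one folds onto the other.
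\item There is a test set for $S$-acts if and only if any two incomparable elements of $S$ fold uniformly onto each other.
\end{enumerate}
\end{theo}
\begin{proof}
\underline{Necessity.} Suppose that $f$ does not fold onto $g$. We construct an act $K_1 \supseteq S$ that retracts onto $S$, and a subact $B_1 \ni g$ that repels $f$.

If (F1) fails for $F$, take $K_1 = S$ and $B_1 = SF$. The formula
\begin{equation}
\label{fixing}
\exists z \Big( fz = y \wedge \bigwedge_{r \in F} rz = r \Big)
\end{equation}
holds of $f$ and of no element of $B_1$.

If (F2) fails for $x,s,t$, write $x = tt' = lf$. Obtain $K_1$ by attaching to $S$ a cell $v$ along the map $St \to S$ that multiplies by $t'$. Then $tv = x$, and $v \mapsto t'$ gives a retraction. Put $B_1 = Sg \cup \gen{sv}$. We have $x \notin B_1$: an equality $x = k'sv$ would give $k's = kt$ and $x = kx$ for some $k$. The formula $\exists z (tz = ly \wedge sz = sv)$ holds of $f$. Let $y$ be any solution, with witness $z$. As $sv$ is new, $z = wv$ for some $w$ with $sw = s$. Since $x \in Ss$, we get $ly = wtv = wx = x$. Hence $y \notin B_1$.

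Suppose that also $g$ does not fold onto $f$, and construct $K_2$ and $B_2 \ni f$ in the same way. The act $K$ obtained by gluing $K_1$ and $K_2$ along $S$ retracts onto both. So in $K$ the element $f$ is repelled by $B_1$ and $g$ is repelled by $B_2$. By Lemma \ref{two-bases}, applied with $c = 1$, there is a bad fork. This proves necessity in (i).

For (ii), let $S$ be strongly foldable and let $f,g$ be incomparable. Then $f$ folds onto $g$, since otherwise $(K_1,B_1,1)$ is a fork with a repelled end. For (F3), take $d \in SF$ witnessing that $f$ is absorbed in the fork $(S, SF, 1)$, and use the formulas \eqref{fixing} for the finite subsets of $F$.

\underline{Sufficiency.} Suppose that $f$ folds onto $g$, and let $(K,B,c)$ be a fork over $(f,g)$ with $a = fc \notin B$. We show that $a$ is not repelled, and that it is absorbed if (F3) holds. Put
\[
Z = \{ v \in K : \gen{v} \cap \gen{a} \not\subseteq B \}, \qquad R = \{ r \in S : (Sr \cap Sf)c \subseteq B \}.
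\]
Then $a \in Z$, the set $K \setminus Z$ is a subact containing $B$, and $g \in R$.
\begin{claim}
If $v \in Z$ and $sv \notin Z$, then $sv \in rK$ for some $r \in R$.
\end{claim}
\begin{proof}
We may assume that $s \notin R$, so $yc \notin B$ for some $y \in Ss \cap Sf$. As $v \in Z$, we have $tv = xc \notin B$ for some $t \in S$ and $x \in Sf$. Note that $x \notin Sg$.

Apply (F1) to $\{g,x,y\}$. The resulting $u$ satisfies $x,y \in Suf$, so $uf \notin Sg$ and hence $uf \in Sx \cup Sy$. Thus $x \in Sy$ or $y = lx$ for some $l$. In the second case replace $(t,x)$ by $(lt,y)$. In both cases we now have $x \in Ss$.

Next apply (F1) to $\{g,t\}$. The resulting $u$ satisfies $uxc = utv = tv \notin B$ and $ux \in Sg \cup St$, so $ux \in St$. Replacing $x$ by $ux$, we may assume that $x \in Ss \cap St$.

If $s \notin St$, then (F2) gives $k$ with $xc = kxc = ktv \in \gen{sv}$, contradicting $sv \notin Z$. So $s = kt$ for some $k$, and $sv = kxc$. This element lies in $\gen{a} \setminus Z \subseteq B$, so we can take $r = kx$.
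\end{proof}
Let $(c_1, \ldots, c_n)$ solve a finite system over $B$, with $c_1 = a$. For each equation $sx_i = x_j$ with $c_i \in Z$ and $c_j \notin Z$, choose $r \in R$ with $c_j \in rK$. Let $F$ consist of $g$ and these elements $r$, and take $u$ from (F1). Then $uc_j = c_j$ for each such $j$. By commutativity, multiplying the entries that lie in $Z$ by $u$ gives another solution. Its first entry $ufc$ lies in $B$, because $uf \in SR \cap Sf$. So $a$ is not repelled.

If (F3) holds, apply it to $R$. We can then choose $u$ so that $uf = d$ does not depend on the system, and $dc$ witnesses that $a$ is absorbed.
\end{proof}
\begin{exam}
\label{lattices}
Let $S$ be a finite lattice, viewed as a monoid under meet. Then $f$ folds onto $g$ if and only if every $x \leq f$ with $x \not\leq g$ is join-prime. Indeed, (F2) always holds with $k = s$. If these elements are join-prime, then (F1) holds with $u = \bigvee F$. If some such $x$ lies below $s \vee t$ but below neither $s$ nor $t$, then (F1) fails for $\{g,s,t\}$.
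\end{exam}
\begin{proof}[Proof of Corollary \ref{divisors}]
Item (1) follows from \cite[Theorem 1.2]{CFKMR}. The join-prime elements of $D_n$ are the prime powers greater than $1$. So by Example \ref{lattices}, for incomparable $f$ and $g$, the element $f$ folds onto $g$ exactly when it is a prime power. For $n = pq$, both members of the only incomparable pair are primes. For $n = p^k q$ with $k \geq 2$, every incomparable pair contains a power of $p$, but $pq$ does not fold onto $p^2$. Any other $n$ that is not a prime power is divisible by $p^2q^2$ or by $pqr$, for distinct primes $p,q,r$. Then neither member of the pair $(p^2q, pq^2)$, respectively $(pq, pr)$, folds onto the other. Now apply Theorem \ref{commutative}.
\end{proof}
The monoid $D_6$ has four elements. No smaller monoid answers \cite[Question 5.5]{CFKMR}, since for an incomparable span the elements $1$, $f$, $g$ and $m$ in Definition \ref{foldable} are distinct.

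\subsection{Finite categories}
Even for finite $\cc$ there are infinitely many finitary forks. We show that only those of bounded size matter.
\begin{theo}
\label{decidable}
There are algorithms that decide, given a finite category $\cc$, whether $\Set^\cc$ has enough pure injectives and whether it has a test set.
\end{theo}
\begin{proof}
Let $n = |\cc|$. The finitary forks are now the finite ones. For the first problem, let a \emph{witness} be a finite bad fork. For the second, let it be a finite fork, over any incomparable span, with a repelled end.

In each case the property fails if and only if there is a witness. For the first problem this follows from Lemma \ref{finitary}(ii). For the second, suppose that the end $a$ of a fork $(K,B,c)$ over an incomparable span is not absorbed. As $\gen{a}$ is finite, a single formula in $\tp(a/B)$ has no solution in $B \cap \gen{a}$. Attach cells $p,p'$ along $j_f$. As in the proof of Lemma \ref{two-bases}, $a$ is repelled by $B \cup \gen{g \cdot p, g \cdot p'}$. Now Lemma \ref{finitary}(ii) applies again.

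By Lemma \ref{finitary}(i) we can check whether a given finite fork is a witness. So it suffices to bound the size of some witness, computably in $n$. Take a witness $(K,B,c)$ with $|K \setminus B|$ as small as possible.

\underline{Finding a tree.} Every endomorphism of $K$ over $B$ is injective. Otherwise one of its powers is an idempotent $e$ other than the identity, and $(e(K), B, e(c))$ is a smaller witness. Hence each subpresheaf containing $B$ repels all elements outside it.

Put $B' = B \cup \gen{c}$, which properly contains $B$. For any $z \in K$ and $y,y' \in \gen{z} \setminus B'$ we have $y \in \gen{y'}$ or $y' \in \gen{y}$. Otherwise $(K, B' \cup (\gen{y} \cap \gen{y'}), z)$ would be a bad fork with ends $y$ and $y'$, and so a smaller witness. Therefore $\gen{c}$ and the presheaves $\gen{c,z}$, for $z \in K \setminus B'$, form a tree under inclusion. Its root is $\gen{c}$, its height is at most $n$, and each node has at most $2n$ elements.

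Let $K^*$ be the colimit of this tree, let $\pi: K^* \to K$ be the induced map, and put $B^* = \pi^{-1}(B)$. For each element of $K \setminus B$ there is a least node containing it, so $\pi$ restricts to a bijection $K^* \setminus B^* \to K \setminus B$. Every endomorphism $e$ of $K^*$ over $B^*$ thus induces an endomorphism $e'$ of $K$ over $B$, with $e'\pi = \pi e$. So $(K^*, B^*, c)$ is also a minimal witness.

\underline{Bounding the branching.} Let $T$ be a node. The \emph{branch} of a child of $T$ is the union in $K^*$ of that child and all nodes above it. Call two such branches \emph{equivalent} if there is an isomorphism between them over $T$ that preserves and reflects membership in $B^*$.

Suppose that $2n+2$ branches are equivalent, and let $D$ be one of them. Let $K^-$ be the presheaf obtained from $K^*$ by deleting $D \setminus T$. Any endomorphism $e$ of $K^-$ over $B^* \cap K^-$ extends to an endomorphism of $K^*$ over $B^*$, as follows. Choose an equivalent branch $D' \neq D$ such that $e(T)$ misses $D' \setminus T$. Let $\sigma$ be the involution of $K^*$ that exchanges $D$ and $D'$ by such an isomorphism and fixes everything else. On $D$ use $\sigma e \sigma$, which agrees with $e$ on $T$. It follows that $(K^-, B^* \cap K^-, c)$ is a smaller witness, a contradiction.

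So each equivalence class has at most $2n+1$ members. A bound on the size of the branches above $T$ gives a computable bound on the number of classes, and hence on the size of their union. Applying this at most $n$ times, from the leaves to the root, bounds $|K^*|$.
\end{proof}

\subsection{There is no first-order criterion}
Being locally linearly preordered is expressed by one sentence in the first-order language of categories. For foldability, not even infinitely many sentences suffice.
\begin{theo}
\label{not-first-order}
The class of small categories $\cc$ for which $\Set^\cc$ has enough pure injectives is not closed under ultraproducts. In particular, it is not first-order axiomatisable.
\end{theo}
\begin{proof}
Let $D$ be a set with equivalence relations $\theta_1, \theta_2$ and elements $d_1, d_2$. Define a category $\cc_D$ with objects $X_1$, $X_2$ and $Y$. Besides the identities it has arrows $d: Y \to Y$ for $d \in D$, arrows $u_i: X_i \to X_i$ and $f_i: X_i \to Y$, and an arrow $[d]_i: X_i \to Y$ for each $\theta_i$-class. Composition is given by
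\[
dd' = d, \quad u_iu_i = u_i, \quad f_iu_i = [d_i]_i, \quad df_i = d[d']_i = [d]_iu_i = [d]_i.
\]
Up to order, the incomparable spans are $(f_i,u_i)$ for $i = 1,2$, and $I_{f_i,u_i}$ consists of the arrows $[d]_i$. Let $\theta$ be the equivalence relation generated by $\theta_1 \cup \theta_2$. We claim that $\cc_D$ is foldable if and only if $(d_1,d_2) \in \theta$.

Suppose that $(d_1,d_2) \in \theta$. Let $(K,B,c)$ be a fork over $(f_i,u_i)$ with $a = f_i \cdot c \notin B$. As $D \cdot a \subseteq B$, the element $a$ is not of the form $d \cdot y$. Define $e: K \to K$ by $e(a) = d_i \cdot a$, by $e(z) = u_j \cdot z$ whenever $z \in K(X_j)$ and $f_j \cdot z = a$, and as the identity elsewhere. This map commutes with every $d$ and $u_j$. To see that it commutes with $f_j$, we need $d_j \cdot a = d_i \cdot a$ whenever $a$ is in the image of $f_j$. If $j \neq i$, then $d \mapsto d \cdot a$ is constant on both the $\theta_1$-classes and the $\theta_2$-classes, so this holds. Thus $e$ is an endomorphism over $B$ with $e(a) \in B$, and the fork is not bad.

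Suppose that $(d_1,d_2) \notin \theta$. Let $K$ be presented by $c_1$ and $c_2$ subject to $f_1 \cdot c_1 = f_2 \cdot c_2$, and call this common value $a$. Then $K(X_j) = \{c_j, u_j \cdot c_j\}$, and $K(Y)$ consists of $a$ and a copy $B = D \cdot a$ of $D/\theta$. The only element in the image of both $f_1$ and $f_2$ is $a$, so $a$ is repelled by $B$. So is $u_1 \cdot c_1$, since $B$ has no element of its sort. Hence $(K,B,c_1)$ is a bad fork.

Now take $D = \{0, \ldots, 2n\}$ with $d_1 = 0$ and $d_2 = 2n$. Let the non-singleton classes of $\theta_1$ be the sets $\{2k, 2k+1\}$, and those of $\theta_2$ the sets $\{2k+1, 2k+2\}$, for $k < n$. Each of these categories is foldable. A non-principal ultraproduct of them is the category associated with the ultraproduct of the data. There $(d_1,d_2) \notin \theta$, so it is not foldable.
\end{proof}
The bound in the proof of Theorem \ref{decidable} is an iterated exponential, whereas the criterion for finite lattices in Example \ref{lattices} can be checked quickly. We do not know which behaviour is typical.
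\begin{question}
Can foldability of a finite category be decided in polynomial time?
\end{question}

\end{document}
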